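\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\enu#1{\newline\makebox[8mm][l]{\rm(#1)}}
\def\bp{\noindent{\it Proof.}\ }
\def\bpp#1{\smallskip\noindent{\it Proof of #1.}\ }
\def\ep{\nopagebreak\mbox{\ }\hfill\rule{2mm}{2mm}\medskip}

\def\End{{\rm End}}
\def\Ext{{\rm Ext}}
\def\Hom{{\rm Hom}}
\def\Tor{{\rm Tor}}
\def\Tr{{\rm Tr}}
\def\ev{{\rm ev}}
\def\coev{{\rm coev}}
\def\indq{q\mbox{\rm-Ind}_F\,}

\def\CC{{\mathbb C}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\C{{\cal C}}
\def\DD{{\cal D}}
\def\H{{\cal H}}
\def\K{{\cal K}}
\def\M{{\cal M}}
\def\O{{\cal O}}
\def\P{{\cal P}}
\def\R{{\cal R}}
\def\T{{\cal T}}
\def\SS{{\sf S}}
\def\g{{\bf g}}
\def\r{{\triangleleft}}
\def\D{{\Delta}}

\begin{document}

\title{\bf A Universal Coefficient Theorem for Equivariant Cyclic
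Cohomology of $q$-Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_q$ be the $q$-deformation of a simply connected compact
semisimple Lie group, and let $\H$ be any Hopf algebra acting through
$G_q$. We show that for every $G_q$-algebra the Neshveyev--Tuset pairing
between $\H$-equivariant cyclic cohomology and equivariant $K$-theory
comes from a map of cocyclic objects which is an isomorphism in the
periodic theory. For ergodic actions this expresses equivariant, twisted
and ordinary periodic cyclic cohomology as Ext-groups of equivariant
$K$-theory over the representation ring. We compute these groups for all
quantum flag manifolds, and obtain a formula for the quantum index which
requires no summability.
\end{abstract}

\section*{Introduction}

For an algebra $\B$ with an action of a Hopf algebra $\H$, Neshveyev and
Tuset~\cite{NT1} paired the equivariant cyclic cohomology
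$HC^\bullet_\H(\B)$ of~\cite{AK} with equivariant $K$-theory. The pairing
takes values in the space $R(\H)$ of invariant functionals on $\H$, and
was introduced as a tool for index theory on $q$-homogeneous spaces.
Their theorem leaves open how much the pairing detects, and which
functionals on $K$-theory come from cocycles. We answer both questions
for these spaces.

Let $G$ be a simply connected compact semisimple Lie group with
complexified representation ring $R$, and let $0<q<1$. Let $\H$ be any
Hopf algebra acting through $G_q$, such as $U_q(\mathfrak g)$, the group
algebra of a subgroup of the maximal torus, or $\CC$. For every ergodic
action of $G_q$ we prove that
$$
HP^i_\H(\B)\cong\bigoplus_{j\equiv i\ ({\rm mod}\ 2)}
\Ext^j_R\big(K_0^G(\B)\otimes\CC,R(\H)\big),
$$
the component $j=0$ being the pairing (Theorem~\ref{UCT}). For an
arbitrary action we prove that $HP^\bullet_\H(\B)$ is the periodic cyclic
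cohomology of the crossed product by $G_q$ with coefficients in the
$R$-module $R(\H)$ (Theorem~\ref{main}). Both results hold for all stable
coefficients, and both fail for general compact quantum groups.

The formalism of~\cite{NT1} has since been extended to coefficients in
stable anti-Yetter--Drinfeld modules~\cite{HKRS}, to monoidal
categories~\cite{K,HKS}, and to a bivariant theory~\cite{V1}. Less is
known about the groups themselves. The ordinary cyclic homology of the
function algebra of $G_q$ was found for generic $q$ by Feng and
Tsygan~\cite{FT}. The ordinary and twisted homology of $SU_q(2)$ and of
the Podle\'s spheres was determined from explicit resolutions
in~\cite{MNW,H,HK}. For flag manifolds of higher rank, nontrivial twisted
$2$-cycles were constructed by Matassa~\cite{M}. We know of no earlier
computation of the equivariant or twisted periodic groups of these spaces
in arbitrary rank. Theorem~\ref{main} also gives a spectral sequence
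computing the periodic cyclic homology of any $G_q$-algebra from that of
its crossed product. The $K$-theoretic counterpart of this is a
consequence of the Baum--Connes property of the dual of $G_q$, which is
known for $q=1$~\cite{MN} and for $SU_q(2)$~\cite{V2}, see
also~\cite{Gf}. To our knowledge that property is open in higher rank,
and we do not address it.

In Section~\ref{s1} we describe the pairing in terms of trace functors.
Section~\ref{s2} contains the key step: the periodicity operator is
nilpotent, of order bounded in terms of $G$, for all coefficients that
vanish on the trivial representation. We realize such coefficients in a
deformed category $\O$ and then deform them one Verma module at a time.
The realization is a form of the Bernstein--Gelfand
equivalence~\cite{BG}, whose quantum version rests on the work of Joseph
and Letzter~\cite{JL1,JL2}, see~\cite{VY}. The deformation argument is a
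variant of the Rinehart--Goodwillie homotopy~\cite{Go}. In
Section~\ref{s3} we deduce the main theorems and apply them to
homogeneous spaces and to the quantum index.

\section{Cyclic cohomology} \label{s1}

In this section $\A$ is the Hopf algebra of matrix coefficients of a
compact quantum group whose complexified representation ring $R$ is
commutative. We denote by $\C$ the category of finite dimensional left
$\A$-comodules, and by $\B$ a unital left $\A$-comodule algebra. Linear
functors on $\C$ are extended to all comodules by taking direct sums. The
two duals of $V\in\C$ are $V^*$ and ${}^*V$, with evaluations
$V^*\otimes V\to\CC$ and $V\otimes{}^*V\to\CC$. The Sweedler notation is
$\D(\omega)=\omega_{(0)}\otimes\omega_{(1)}$, the antipode is $S$, and the
periodicity operator is $\SS$.

\subsection{Trace functors}

The following notion is essentially that of~\cite{K,HKS}. A {\it trace
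functor} is a linear functor $N$ from $\C$ to a linear category, together
with natural morphisms $\tau_{X,Y}\colon N(X\otimes Y)\to N(Y\otimes X)$
such that
\begin{equation} \label{etrace}
\tau_{X,\CC}=\iota,\qquad
\tau_{X,Y\otimes Z}=\tau_{Z\otimes X,Y}\,\tau_{X\otimes Y,Z}.
\end{equation}
Put $\theta_X=\tau_{\CC,X}$, and call $N$ {\it stable} if $\theta=\iota$.
Unless stated otherwise, trace functors take values in vector spaces.
They then form an abelian category.

Set $C_n(\B;N)=N(\B^{\otimes(n+1)})$ and $t=\tau_{\B^{\otimes n},\B}$. The
unit and the product of $\B$ give degeneracies and faces
$d_0,\dots,d_{n-1}$, and we put $d_n=d_0t$. By~(\ref{etrace}) all
identities of a cyclic object hold, except that $t^{n+1}=\theta$. For
stable $N$ we thus get groups $HC_\bullet(\B;N)$ and $HP_\bullet(\B;N)$.
The dual cocyclic object gives $HC^\bullet(\B;N)$ and
$HP^i(\B;N)=\varinjlim HC^{2n+i}(\B;N)$.

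There are two main examples. Let $\H$ be a Hopf algebra with invertible
antipode which {\it acts through} the quantum group, in the sense that it
has a Hopf pairing with $\A$. Every comodule $X$ is then a right
$\H$-module. Let $N_\H(X)$ be the quotient of $\H\otimes X$ by the
relations
$$
\omega\eta\otimes x=\eta\omega_{(0)}\otimes x\r\omega_{(1)}.
$$
This is the space of coinvariants of the action used
in~\cite[Section~1.2]{NT1}. The maps
$\tau(\omega\otimes x\otimes y)=\omega_{(0)}\otimes y\r\omega_{(1)}\otimes
x$ make $N_\H$ a stable trace functor. The dual of $C_\bullet(\B;N_\H)$ is
exactly $C^\bullet_\H(\B)$, and the dual of $N_\H(\CC)$ is $R(\H)$.

Secondly, a character $g$ of $\A$ acts on every comodule. The spaces
$N_g(X)=X/(1-g)X$, with $\tau(x\otimes y)=gy\otimes x$, form a stable
trace functor. It yields the twisted cyclic cohomology of~\cite{KMT}. We
write $HP^g_\bullet(\B)$ for $HP_\bullet(\B;N_g)$; for $g=1$ this is
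ordinary periodic cyclic homology.

\subsection{The tube category}

The tube category $\T$ has the same objects as $\C$. The space $\T(X,Y)$
is spanned by symbols $[\Phi]$ depending linearly on morphisms
$\Phi\colon V\otimes X\to Y\otimes V$, $V\in\C$. The relations are
$$
[\Phi(f\otimes\iota)]=[(\iota\otimes f)\Phi]\ \ \hbox{for}\ \
f\colon V\to V'\ \ \hbox{and}\ \ \Phi\colon V'\otimes X\to Y\otimes V,
$$
and composition is
$[\Phi'][\Phi]=[(\Phi'\otimes\iota)(\iota\otimes\Phi)]$. By semisimplicity
$\T(X,Y)$ is the direct sum of the spaces $\C(V\otimes X,Y\otimes V)$ over
the irreducible $V$.

The obvious functor $\C\to\T$ is a trace functor, with $\tau_{X,Y}$ the
class of the identity of $Y\otimes X\otimes Y$ for $V=Y$. It is universal,
see~\cite{BPW}: a trace functor $N$ extends uniquely to $\T$, by
\begin{equation} \label{eext}
N[\Phi]=N(\ev\otimes\iota)\,\tau_{{}^*V\otimes Y,V}\,
N\big((\iota\otimes\Phi)(\coev\otimes\iota)\big).
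\end{equation}
The defining relation, applied with $f=\Phi$, gives
$\theta_Y[\Phi]=[\Phi]\theta_X$. The assignment $X\mapsto X^*$,
$\tau_{X,Y}\mapsto\tau_{X^*,Y^*}$ is a trace functor with values in
$\T^{op}$, and so defines an anti-equivalence of $\T$. Hence every trace
functor has the form $X\mapsto N'(X^*)$ for a contravariant functor $N'$
on $\T$.

Consider the trace functor
$$
\P(X)=\T(\CC,X)=\bigoplus_{V\ {\rm irreducible}}\C(V,X\otimes V).
$$
It is stable, since $\theta$ commutes with morphisms and
$\theta_\CC=\iota$. We identify $R$ with $\T(\CC,\CC)$ by
$V\mapsto[\iota_{V^*}]$. Then $R$ acts on $\P$ by precomposition, and it
acts on $N(\CC)$ for every $N$. Formula~(\ref{eext}) defines a morphism of
trace functors
$$
\epsilon_N\colon\P\otimes_RN(\CC)\to N,
$$
which is an isomorphism on the object $\CC$.

\subsection{The pairing with K-theory} \label{s1.3}

Let $\DD$ be the category of equivariant right $\B$-modules
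$V\otimes\B$, $V\in\C$. Its morphisms are the comodule maps
$V'\to V\otimes\B$. The Grothendieck group of its idempotent completion
is the equivariant $K$-group of~\cite[Section~3.3]{NT1}. We denote it by
$K_0^G(\B)$ and put $\K=K_0^G(\B)\otimes\CC$. This is an $R$-module under
tensoring from the left.

For $\phi\colon V'\to V\otimes X$ let
$\phi^\vee\colon V^*\to X\otimes V'^*$ be the morphism corresponding to
it by duality. Given $f_i\colon V_{i+1}\to V_i\otimes\B$ for $0\le i\le
n$, with $V_{n+1}=V_0$, put
$$
\Gamma(f_0\otimes\dots\otimes f_n)=[\phi^\vee]\in\P(\B^{\otimes(n+1)}),
\qquad\phi=(f_0\otimes\iota)\cdots(f_{n-1}\otimes\iota)f_n.
$$

\begin{lem} \label{nerve}
The map $\Gamma$ is a morphism from the cyclic object of the linear
category $\DD$ to $C_\bullet(\B;\P)$. It restricts to an isomorphism on
the full subcategory given by a set of representatives of the irreducible
$V$. The action of $V\in R$ corresponds to the functor $V\otimes\cdot\,$.
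\end{lem}

\bp Compatibility with degeneracies, with $d_0,\dots,d_{n-1}$ and with the
action of $R$ is immediate. For $\phi_1\colon V'\to V\otimes X$ and
$\phi_2\colon V\to V'\otimes Y$ we have
$((\phi_1\otimes\iota)\phi_2)^\vee=(\iota\otimes\phi_2^\vee)\phi_1^\vee$.
The defining relation of $\T$ with $f=\phi_2^\vee$ gives
$$
\tau_{X,Y}[(\iota\otimes\phi_2^\vee)\phi_1^\vee]
=[(\iota\otimes\phi_1^\vee)\phi_2^\vee],
$$
so $\Gamma$ commutes with $t$. Bijectivity follows by iterating the
decomposition
$\C(V,V'\otimes X\otimes Y)=\bigoplus_{V''}\C(V'',V'\otimes X)\otimes
\C(V,V''\otimes Y)$, where $V''$ runs over the irreducibles. \ep

We write $C^G_\bullet(\B)=C_\bullet(\B;\P)$, and similarly
$HP^G_\bullet(\B)$. The algebra of the subcategory in the lemma is a full
corner of the algebraic crossed product of~\cite[Section~3.3]{NT1}. So
$C^G_\bullet(\B)$ computes the cyclic homology of that crossed product.

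The transpose of $\epsilon_{N_\H}$ is a morphism of cocyclic objects
\begin{equation} \label{epair}
\epsilon^*\colon C^\bullet_\H(\B)\to\Hom_R(C^G_\bullet(\B),R(\H)).
\end{equation}
Let $\pi_V$ denote the right action of $\H$ on $V$, and regard
$\phi\colon V\to V\otimes X$ as an element of $\End(V)\otimes X$. Since
$\xi\r\omega=\xi\circ\pi_VS^{-1}(\omega)$ for $\xi\in V^*$,
formula~(\ref{eext}) gives
$$
N_\H[\phi^\vee](\omega)=\omega_{(0)}\otimes
\big(\Tr(\pi_VS^{-1}(\omega_{(1)})\,\cdot\,)\otimes\iota\big)(\phi).
$$
Therefore
$$
(\epsilon^*f)\big(\Gamma(f_0\otimes\dots\otimes f_n)\big)(\omega)
=(\Psi^nf)(\omega\otimes f_0\otimes\dots\otimes f_n)
$$
for endomorphisms $f_i$ of $V\otimes\B$, where $\Psi^n$ is the trace map
of~\cite[Section~1.3]{NT1}. In other words, {\it the even and odd pairings
of~{\rm\cite[Theorem~2.2]{NT1}} are the values of $\epsilon^*f$ on the
Chern characters of idempotents and invertibles in $\DD$.} We also see
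that $V\in R$ acts on $R(\H)$ by
$(Vf)(\omega)=f(\omega_{(0)})\Tr\,\pi_VS^{-1}(\omega_{(1)})$. In the same
way it acts on $\CC_g:=N_g(\CC)$ by the scalar $\Tr_V(g^{-1})$.

\subsection{The periodicity operator}

Say that a stable trace functor $N$ has {\it order at most} $d$ if
$\SS^d=0$ on $HC_\bullet(\B;N)$ for every $\B$. The functor $N\mapsto
C_\bullet(\B;N)$ is exact. Hence, if two terms of a short exact sequence
of stable trace functors have orders at most $d$ and $d'$, the third has
order at most $d+d'$.

\begin{lem} \label{lift}
Let $0\to N\stackrel{i}{\to}\tilde N\stackrel{p}{\to}N\to0$ be an exact
sequence of trace functors such that $\theta=\iota+ip$ on $\tilde N$. Then
$N$ is stable and has order at most $1$.
\end{lem}

\bp Stability is clear. For $\tilde N$ form the operators $b$, $b'$,
$\lambda=(-1)^nt$ and ${\sf N}=\sum_{k=0}^n\lambda^k$ of the cyclic
bicomplex. The identities $b^2=b'^2=0$, $b(1-\lambda)=(1-\lambda)b'$ and
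$b'{\sf N}={\sf N}b$ do not use $t^{n+1}=\iota$, see~\cite{GJ}. On the
other hand ${\sf N}(1-\lambda)=(1-\lambda){\sf N}=\iota-\theta$. So the
total differential satisfies $\partial^2=-ip\,\SS$, where $\SS$ is the
shift by two columns. Let $x$ be a cycle for $N$, and choose $\tilde x$
with $p\tilde x=x$. Then $\partial\tilde x=iy$ for some $y$, and
$i\partial y=-i\SS x$. Thus $\SS x$ is a boundary. \ep

\section{Quantized enveloping algebras} \label{s2}

\subsection{Notation}

From now on $G$ is a simply connected compact semisimple Lie group of rank
$r$, $0<q<1$, and $\A$ is the function algebra of $G_q$. We denote by $P$
the weight lattice, by $P_+$ the dominant weights, by $Q_+$ the monoid
generated by the simple roots $\alpha_i$, by $W$ the Weyl group, and by
$\delta$ the half-sum of the positive roots. Put
$q_\alpha=q^{(\alpha,\alpha)/2}$, and write $\nu\le\nu'$ if
$\nu'-\nu\in Q_+$.

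The algebra $U=U_q(\mathfrak g)$ has generators $E_i$, $F_i$ and $K_\mu$,
$\mu\in P$. With $K_i=K_{\alpha_i}$, the comultiplication is
$$
\D(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\D(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
$$
The anti-automorphism $E_i\mapsto F_iK_i$, $F_i\mapsto K_i^{-1}E_i$,
$K_\mu\mapsto K_\mu$ preserves $\D$. We use it to identify $\C$ with the
monoidal category of finite dimensional left $U$-modules of type~$1$. Let
$V_\lambda$ be the simple module with highest weight $\lambda\in P_+$.

An element $g$ of the complex torus $T=\Hom(P,\CC^*)$ is a character of
$\A$, and acts on the weight space $X_\mu$ by a scalar $g^\mu$. The
functions $e^\mu(g)=g^\mu$ span $\CC[P]$. Let $q^\nu\in T$ be the element
acting as $K_\nu$. The modular element of~\cite{NT1} is
$\rho=q^{2\delta}$.

The goal of this section is the following result.

\begin{thm} \label{vanish}
Every stable trace functor $N$ with $N(\CC)=0$ has order at most
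$2^{|W|}$.
\end{thm}

\subsection{Trace functions}

For $g\in T$ let $N^0_g$ be the stable trace functor $X\mapsto X_0$ with
$\tau(x\otimes y)=gy\otimes x$. It is a direct summand of $N_g$.
By~(\ref{eext}) a morphism $\Phi\colon V\to X\otimes V$ sends
$1\in N^0_g(\CC)$ to the partial trace
$$
\chi(\Phi)(g)=\Tr_V(\Phi g)\in X_0.
$$
This defines a map $\chi\colon\P(X)\to X_0\otimes\CC[P]$. For $X=\CC$ it
identifies $R$ with the polynomial ring $\CC[P]^W$, and in general it is
$R$-linear.

The next lemma is a form of the separation of variables and the quantum
PRV determinant of~\cite{JL1,JL2}. We prove it in order to have it for
every $q$ and in our conventions. The argument for freeness is
Baumann's~\cite{Bau}, and the divisibility~(\ref{ediv}) appears
in~\cite{Ba}.

\begin{lem} \label{det}
For $X\in\C$ the $R$-module $\P(X)$ is free of rank $\dim X_0$. The
determinant of $\chi$, with respect to suitable bases of $\P(X)$ and
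$X_0$, is
$$
\Pi=\prod_{\alpha>0}\prod_{k\ge1}
\big(e^{\alpha/2}-q_\alpha^{-2k}e^{-\alpha/2}\big)^{\dim X_{k\alpha}}.
$$
In particular, $\chi$ is injective.
\end{lem}

\bp We use two standard facts. First, for
$\Phi\in\C(V_\lambda,X\otimes V_\lambda)$ let $\langle\Phi\rangle\in X_0$
be the diagonal matrix coefficient at the highest weight vector. Then
$\Phi\mapsto\langle\Phi\rangle$ is a bijection onto
$$
X_0[\lambda]=\{x\in X_0\mid E_i^{\lambda(\alpha_i^\vee)+1}x=0\
\hbox{for all}\ i\},
$$
see~\cite[Section~23.3]{Lu} or~\cite[Section~4]{Ba}. Secondly, $X_0$ has a
basis $\{x_j\}$ such that each space $X_0\cap\ker E_i^n$ is spanned by a
subset of it. One can take the dual canonical
basis~\cite[Theorems~14.3.2 and~14.4.11]{Lu}.

Define $\lambda_j\in P_+$ by
$\lambda_j(\alpha_i^\vee)=\max\{n\mid E_i^nx_j\ne0\}$. Choose
$\Phi_j\in\C(V_{\lambda_j},X\otimes V_{\lambda_j})$ with
$\langle\Phi_j\rangle=x_j$. The vectors $x_j$ with $\lambda-\lambda_j\in
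P_+$ form a basis of $X_0[\lambda]$. For such $j$ the element
$[\Phi_j][\iota_{V_{\lambda-\lambda_j}}]$ has components only at
$V_{\lambda'}$ with $\lambda'\le\lambda$, and its trace function is
$x_je^\lambda$ plus lower terms. So its component at $V_\lambda$
corresponds to $x_j$. By induction on $\lambda$, the $[\Phi_j]$ generate
$\P(X)$. The determinant $D$ of the vectors $\chi(\Phi_j)$ is $e^\sigma$
plus lower terms, where $\sigma=\sum_j\lambda_j$. Thus $D\ne0$, and the
$[\Phi_j]$ form a basis.

Put $n_\alpha=\sum_{k\ge1}\dim X_{k\alpha}$. Then
$\sigma(\alpha_i^\vee)=\sum_{k\ge1}{\rm rank}(E_i^k|_{X_0})=n_{\alpha_i}$.
Since $n_\alpha$ is $W$-invariant,
$\frac12\sum_{\alpha>0}n_\alpha\alpha$ takes the same values on the
coroots $\alpha_i^\vee$, and so equals $\sigma$. Therefore $\Pi$ lies in
$\CC[P]$ and also has leading term $e^\sigma$.

Next consider $\mathfrak{sl}_2$, with positive root $\alpha$, and let $X$
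be the simple module with highest weight $m\alpha$. For $\Phi\colon V\to
X\otimes V$ put $f_n(g)=\Tr_V(\Phi E^ng)\in X_{n\alpha}$. The identities
$\Phi E=(E\otimes1+K\otimes E)\Phi$ and $gE=g^\alpha Eg$, together with
cyclicity of the trace, give $f_{n+1}=Ef_n+e^\alpha Kf_{n+1}$. Hence
\begin{equation} \label{ediv}
E^m\chi(\Phi)=\prod_{k=1}^m(1-q_\alpha^{2k}e^\alpha)\,f_m.
\end{equation}
So $\chi(\Phi)$ is divisible by
$p_m=\prod_{k=1}^m(e^{\alpha/2}-q_\alpha^{-2k}e^{-\alpha/2})$. The
generator of $\P(X)$ found above has $V=V_{m\alpha/2}$, so for degree
reasons its trace function is a constant multiple of $p_m$. It follows
that $\chi(\Phi)/p_m$ is $W$-invariant for every $\Phi$.

Return to general $G$ and fix $i$. Decompose $X$ and $V$ into simple
modules over the algebra generated by $E_i$, $F_i$ and all $K_\mu$. The
component of $\chi(\Phi)$ in a summand of $X$ with highest weight
$m\alpha_i$ is a sum of trace functions for $\mathfrak{sl}_2$, multiplied
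by exponentials $e^\eta$ with $(\eta,\alpha_i)=0$. After division by $p_m$
it is therefore invariant under the reflection $s_i$. The product of the
$p_m$ over these summands is the factor of $\Pi$ belonging to $\alpha_i$,
and $s_i$ permutes the remaining factors. Thus the rational function
$D/\Pi$ is invariant under every $s_i$, and hence under $W$.

Its poles can lie only on the components of the divisors
$g^\alpha=q_\alpha^{-2k}$, with $\alpha>0$ and $k\ge1$. The reflection
$s_\alpha$ moves such a component into the divisor
$g^\alpha=q_\alpha^{2k}$, no component of which is of that form. So there
are no poles, and $D/\Pi\in\CC[P]^W$. Comparing leading terms, we see that
$D/\Pi$ has constant term $1$ and all its exponents lie in $-Q_+$. The
only dominant weight in $-Q_+$ is $0$, so $D=\Pi$. \ep

\subsection{Verma modules} \label{s2.3}

Fix a maximal ideal of $R$, that is, a $W$-orbit in $T$. Since the orbit
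is finite, it contains a point $g_0$ such that
\begin{equation} \label{edom}
g_0q^{2\nu}\notin Wg_0\ \ \hbox{for all}\ \ \nu\in Q_+\setminus\{0\}.
\end{equation}
If $g_0^\alpha=q_\alpha^{-2k}$, then $s_\alpha g_0=g_0q^{2k\alpha}$. So
(\ref{edom}) implies $\Pi(g_0)\ne0$ for every $X$.

Choose $z_0\in T$ with $z_0^2\rho=g_0$, and let $\Lambda$ be the local
ring of $T$ at $z_0$. Let $z$ be the tautological $\Lambda$-valued point
of $T$, and put $\g=z^2\rho$. Evaluation at $\g$ makes $\Lambda$ an
$R$-algebra. As $\CC[P]$ is free over $R$~\cite{St}, it is faithfully flat
over the localization of $R$ at our maximal ideal.

Let $\O$ be the category of $U\otimes\Lambda$-modules
$L=\bigoplus_{\nu\in P}L_\nu$ such that $K_\mu$ acts on $L_\nu$ by $z^\mu
q^{(\mu,\nu)}$, and every vector is killed by all sufficiently long
monomials in the $E_i$. We call $L_\nu$ the space of weight $\nu$. A
vector killed by all $E_i$ is {\it singular}. Let $M(\nu)\in\O$ be the
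Verma module over $\Lambda$ with highest weight $\nu$. Put $M=M(0)$, and
denote its generator by $v$.

We recall some standard facts~\cite{D,VY}. The universal $R$-matrix
$\R=\sum_ja_j\otimes b_j$ is the product of the Cartan part
$q^{(\cdot,\cdot)}$ and a series $\sum_{\gamma\in Q_+}\Theta_\gamma$, with
$\Theta_0=1$ and $\Theta_\gamma\in U^-_{-\gamma}\otimes U^+_\gamma$. It
satisfies $(\D\otimes\iota)\R=\R_{13}\R_{23}$. When one leg acts on
$X\in\C$, the sum is finite and the other leg lies in $U$. So the
braidings $c_{X,L}$ and $c_{L,X}$ are defined for all $U$-modules $L$. The
twist $\vartheta$ acts on $V_\lambda$ by $q^{(\lambda,\lambda+2\delta)}$,
and on objects of $\C$ we have
\begin{equation} \label{edrin}
\textstyle\sum_jS^{-1}(a_j)b_j=\rho\,\vartheta^{-1}.
\end{equation}
The same formula defines the twist on $\O$, once we omit the overall
factor $q^{(\xi,\xi+2\delta)}$, where formally $z=q^\xi$. The result is a
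natural automorphism $\vartheta_L$ of $L\in\O$. It acts on singular
vectors of weight $\nu$ by
$\vartheta_\nu=z^{2\nu}q^{(\nu,\nu+2\delta)}$, and
$$
\vartheta_{X\otimes L}=c_{L,X}c_{X,L}(\vartheta_X\otimes\vartheta_L).
$$
Finally, for every $V\in\C$ there is a central element of $U$ acting on
singular vectors of weight $\nu$ by $\Tr_V(\g q^{2\nu})$.

Write $\nu\sim\nu'$ if $g_0q^{2\nu}$ and $g_0q^{2\nu'}$ are $W$-conjugate.
Each equivalence class has at most $|W|$ elements. By~(\ref{edom}), $0$ is
a maximal element of its class.

\begin{lem} \label{blocks}
Every $L\in\O$ decomposes naturally as $\bigoplus_\beta L^\beta$, where
$\beta$ runs over the equivalence classes, so that the singular vectors in
subquotients of $L^\beta$ have weights in $\beta$. For $X\in\C$ the
functor $\Hom(X\otimes M,\cdot)$ on $\O$ is exact and preserves direct
sums, and $\Hom(M,X\otimes M)$ is a free $\Lambda$-module of rank $\dim
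X_0$.
\end{lem}

\bp Let $Z$ be the $\Lambda$-algebra generated by the above central
elements, and let $I_\nu$ be the kernel of its character on $M(\nu)$. If
$\nu\not\sim\nu'$, then $\Tr_V(\g q^{2\nu})-\Tr_V(\g q^{2\nu'})$ is a unit
of $\Lambda$ for some $V$, so $I_\nu+I_{\nu'}=Z$. A finitely generated
object of $\O$ has a finite filtration whose quotients are generated by
singular vectors of one weight. So every vector is killed by a product of
ideals $I_\nu$. Let $L^\beta$ consist of the vectors killed by such a
product with all $\nu\in\beta$. This gives the decomposition.

Every weight of a module lies below the weight of a singular vector. If
$\beta$ is the class of $0$, it follows that all vectors of $(L^\beta)_0$
are singular. Thus $\Hom(M,L)=(L^\beta)_0$, which is exact and preserves
direct sums. The same holds for $\Hom(X\otimes M,L)\cong\Hom(M,{}^*X\otimes
L)$. Finally, $X\otimes M$ has a filtration in which $M(\nu)$ occurs $\dim
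X_\nu$ times, and $\Hom(M,M(\nu))$ is $\Lambda$ for $\nu=0$ and zero
otherwise. \ep

As usual for braided module categories, cf.~\cite{BBJ}, we define an
$\O$-valued trace functor by
$$
\M(X)=X\otimes M,\qquad
\tau_{X,Y}=(c_{X,Y}\otimes\iota)(\iota\otimes\vartheta_{Y\otimes M}).
$$
Condition~(\ref{etrace}) follows from the hexagon identities and the
equality
$$
\vartheta_{Y\otimes Z\otimes M}=(c_{Z,Y}\otimes\iota)
(\iota\otimes\vartheta_{Y\otimes M})(c_{Y,Z}\otimes\iota)
(\iota\otimes\vartheta_{Z\otimes M}).
$$
Note that $\theta_X=\vartheta_{X\otimes M}$.

\begin{lem} \label{embed}
The category $\T$ has an $R$-linear structure, independent of $g_0$, such
that $\M$ induces isomorphisms
$$
\Lambda\otimes_R\T(X,Y)\cong\Hom(X\otimes M,Y\otimes M).
$$
\end{lem}

\bp The module $X\otimes M$ is freely generated over $U^-\otimes\Lambda$
by $X\otimes v$. So there is a unique $\Lambda$-linear map $\kappa\colon
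X\otimes M\to X_0\otimes\Lambda$ which vanishes on the images of the $F_i$
and sends $x\otimes v$ to the weight zero component of $x$. On the algebra
generated by the $F_i$ and $K_\mu$ we have $\kappa(a\,\cdot)=\zeta(a)\kappa$,
where $\zeta$ is the character with $\zeta(F_i)=0$ and
$\zeta(K_\mu)=z^\mu$.

Let $l\in X\otimes M$ and $y\in Y$. Using $1\otimes
a=\D(a_{(1)})(S^{-1}(a_{(0)})\otimes1)$, the formula for
$(\D\otimes\iota)\R$ and~(\ref{edrin}), we get
$$
\kappa\,c_{X\otimes M,Y}(l\otimes y)=\sum_j\kappa(b_jy\otimes a_jl)
=\sum_{j,k}\kappa\big(S^{-1}(a_j)b_j\zeta(a_k)b_ky\otimes l\big)
=\kappa(\rho\vartheta^{-1}zy\otimes l).
$$
Since $c_{Y,M}(y\otimes v)=v\otimes zy$, we also have
$\tau_{X,Y}(x\otimes y\otimes v)=c_{X\otimes M,Y}(x\otimes v\otimes
z\vartheta y)$. Hence
$$
\kappa\,\tau_{X,Y}(x\otimes y\otimes v)=\kappa(\g y\otimes x\otimes v).
$$
As $\tau$ is $U$-linear, $\kappa$ is a morphism of trace functors from
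$\M$ to $N^0_\g$. Consequently
$$
\kappa(\M[\Phi]v)=\chi(\Phi)(\g)\ \ \hbox{for}\ \ [\Phi]\in\P(X).
$$
In particular, $\M$ is injective on $\P(X)$, and $f\in R$ acts on $M$ by
the scalar $f(\g)$. Now consider
$$
\Lambda\otimes_R\P(X)\longrightarrow\Hom(M,X\otimes M)
\longrightarrow X_0\otimes\Lambda.
$$
By Lemmas~\ref{det} and~\ref{blocks} these are free modules of the same
rank, and the composition has determinant $\Pi(\g)$, which is a unit. So
both maps are isomorphisms.

For $Z\in\C$ and $\Phi\colon V\otimes X\to Y\otimes V$ put
$Z\boxtimes\Phi=(\iota_Z\otimes\Phi)(c_{Z,V}^{-1}\otimes\iota)$. Then
\begin{equation} \label{emod}
\M[Z\boxtimes\Phi]=\iota_Z\otimes\M[\Phi].
\end{equation}
To see this, substitute $(\iota\otimes c_{Z,V}^{-1})(\coev\otimes\iota)
=(c_{Z,{}^*V}\otimes\iota)(\iota\otimes\coev)$ in~(\ref{eext}), and move
$c_{Z,{}^*V}$ past $\Phi$ and $\tau$ by naturality. It then combines with
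the factor $c_{Z,V}$ of $\tau$ into $c_{Z,V\otimes{}^*V}$, which is
absorbed by the evaluation.

By Frobenius reciprocity the map $[\Phi]\mapsto(\ev\otimes\iota)
[X\boxtimes\Phi]$ is a bijection $\P({}^*X\otimes Y)\to\T(X,Y)$.
By~(\ref{emod}), $\M$ carries it to the isomorphism $\Hom(M,{}^*X\otimes
Y\otimes M)\cong\Hom(X\otimes M,Y\otimes M)$. Thus $\M$ is faithful. Again
by~(\ref{emod}), $\M$ sends $[X\boxtimes\iota_V]$ to the scalar
$\Tr_V(\g)$. By faithfulness these morphisms define a central action of
$R$ on $\T$, for which the above bijection is $R$-linear. The lemma now
follows from the case $X=\CC$. \ep

\subsection{Nilpotency of the periodicity operator}

For $L\in\O$ consider the trace functor $N_L(X)=\Hom(X^*\otimes M,L)$. The
assignment $L\mapsto N_L$ is exact and preserves direct sums. By
naturality of the twist, $\theta$ acts on $N_L$ by composition with
$\vartheta_L$.

\begin{lem} \label{verma}
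Let $\nu\ne0$, and let $J$ be a $\Lambda$-module on which
$\vartheta_\nu=1$. Then for $L=M(\nu)\otimes_\Lambda J$ the functor $N_L$
is stable and has order at most $1$.
\end{lem}

\bp Define a derivation of $\Lambda$ by $\partial
z^\mu=\frac{(\mu,\nu)}{2(\nu,\nu)}z^\mu$, so that
$\partial\vartheta_\nu=\vartheta_\nu$. Let $\tilde J=J\oplus J$, with the
action $a(x,y)=(ax,ay+\partial(a)x)$. This is an extension of $J$ by $J$,
and $\vartheta_\nu(x,y)=(x,x+y)$. Since $M(\nu)$ is free over $\Lambda$,
the module $\tilde L=M(\nu)\otimes_\Lambda\tilde J$ is an extension of $L$
by $L$. Its twist is multiplication by $\vartheta_\nu$. So
Lemma~\ref{lift} applies to $N_{\tilde L}$. \ep

\bpp{Theorem~\ref{vanish}} Write $N(X)=N'(X^*)$ with $N'$ a contravariant
functor on $\T$. By Lemma~\ref{embed}, $R$ acts on $N'$, and hence on $N$,
by endomorphisms. Thus $\SS$ is a map of $R$-modules, and the vanishing of
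a power of $\SS$ can be checked at each maximal ideal. By faithful
flatness it is enough to bound the order of $\Lambda\otimes_RN$, with
$\Lambda$ as in Subsection~\ref{s2.3}.

By Lemma~\ref{embed} we can view $\Lambda\otimes_RN'$ as a contravariant
functor on the full subcategory of $\O$ with objects $X\otimes M$. Present
it as the cokernel of a map between direct sums of representable functors.
Let $L$ be the cokernel of the corresponding map between direct sums of
modules $X\otimes M$. By Lemma~\ref{blocks} we have
$\Lambda\otimes_RN\cong N_L$. The module $L$ is spanned by the images of
maps $X^*\otimes M\to L$, so stability of $N$ implies $\vartheta_L=\iota$.
Since $N(\CC)=0$, there are no nonzero singular vectors of weight $0$ in
$L$.

We may assume that $L=L^\beta$ for one class $\beta$. Enumerate
$\beta\setminus\{0\}$ as $\nu_1,\dots,\nu_m$, so that $\nu_i<\nu_j$
implies $i<j$. Then $m\le|W|$, and all weights of $L$ lie in
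$\{\nu_1,\dots,\nu_m\}-Q_+$. It therefore suffices to prove the following
claim: {\it if $L=L^\beta$, $\vartheta_L=\iota$ and all weights of $L$ lie
in $\{\nu_1,\dots,\nu_k\}-Q_+$, then $N_L$ has order at most $2^k-1$.}

For $k=0$ we have $L=0$. Let $k\ge1$. The space $J=L_{\nu_k}$ consists of
singular vectors, and $\vartheta_{\nu_k}=1$ on it. We get an exact
sequence
$$
0\longrightarrow L'\longrightarrow M(\nu_k)\otimes_\Lambda J
\longrightarrow L\longrightarrow L''\longrightarrow0,
$$
in which all modules belong to $\beta$ and have trivial twist. The middle
map is bijective in weight $\nu_k$. The weight of a nonzero singular
vector in $L'$ or $L''$ thus lies in $\beta$, lies below some $\nu_j$ with
$j\le k$, and differs from $\nu_k$. It also differs from $0$, because $0$
is maximal in its class. So it is one of $\nu_1,\dots,\nu_{k-1}$, and the
inductive assumption applies to $L'$ and $L''$. By Lemma~\ref{verma} the
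order of $N_L$ is at most $2(2^{k-1}-1)+1=2^k-1$. \ep

\section{The universal coefficient theorem} \label{s3}

\subsection{Arbitrary actions}

\begin{thm} \label{main}
For every unital $G_q$-algebra $\B$ and every stable trace functor $N$,
the map
$$
\epsilon_N\colon C^G_\bullet(\B)\otimes_RN(\CC)\to C_\bullet(\B;N)
$$
induces isomorphisms in periodic cyclic homology and cohomology. In cyclic
homology and cohomology its kernel and cokernel are annihilated by
$\SS^d$, where $d=2^{|W|+1}$.

In particular, for every Hopf algebra $\H$ acting through $G_q$, the
map~{\rm(\ref{epair})} defined by the pairing identifies
$HP^\bullet_\H(\B)$ with the periodic cyclic cohomology of
$\Hom_R(C^G_\bullet(\B),R(\H))$.
\end{thm}

\bp The kernel and the cokernel of $\epsilon_N\colon\P\otimes_RN(\CC)\to
N$ are stable trace functors vanishing on $\CC$. By Theorem~\ref{vanish}
they have order at most $d/2$. Hence their periodic cohomology is zero. So
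is their periodic homology, since both $\varprojlim$ and $\varprojlim^1$
of the system $(HC_\bullet,\SS)$ vanish. It remains to factor $\epsilon_N$
through its image and to use the two long exact sequences. \ep

\begin{cor}
For every unital $G_q$-algebra $\B$ and every $g\in T$ there is a
convergent spectral sequence
$$
E^2_{jn}=\Tor^R_j(HP^G_n(\B),\CC_g)\Longrightarrow HP^g_{j+n}(\B),
\qquad0\le j\le r.
$$
\end{cor}

\bp Let $F_\bullet$ be the Koszul resolution of $\CC_g$ over $R$. By
Lemma~\ref{det} the modules $C^G_n(\B)$ are free, so
$C^G_\bullet(\B)\otimes_RF_\bullet$ is a finite resolution of the cyclic
object $C^G_\bullet(\B)\otimes_R\CC_g$. Each $F_j$ has finite rank, so
tensoring with it commutes with forming the periodic complex. Filter by
$j$ and apply Theorem~\ref{main}. \ep

\subsection{Homogeneous spaces}

Call $\B$ {\it homogeneous} if the endomorphism algebras of the objects of
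$\DD$ are finite dimensional and semisimple. This holds for the span of
the spectral subspaces of any ergodic action on a unital C$^*$-algebra.
Indeed, the spectral subspaces are finite dimensional~\cite{Bo}, so the
endomorphism algebras are finite dimensional C$^*$-algebras. Quantum
quotient spaces and, more generally, unital coideal $*$-subalgebras of
$\A$ are examples.

\begin{thm} \label{UCT}
Let $\B$ be homogeneous, and put $\K=K_0^G(\B)\otimes\CC$. For every
stable trace functor $N$ and every Hopf algebra $\H$ acting through $G_q$
we have
$$
HP_i(\B;N)\cong\bigoplus_{j\equiv i\ ({\rm mod}\ 2)}\Tor^R_j(\K,N(\CC)),
\qquad
HP^i_\H(\B)\cong\bigoplus_{j\equiv i\ ({\rm mod}\ 2)}\Ext^j_R(\K,R(\H)).
$$
The composition $HC^{2n}_\H(\B)\to HP^0_\H(\B)\to\Hom_R(\K,R(\H))$ is the
pairing of~{\rm\cite{NT1}}, up to a nonzero factor depending only on $n$.
It is surjective for $n\ge2^{|W|+1}$.
\end{thm}

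\bp Take a finite set of irreducibles $V$, and consider the full
subcategory of $\DD$ with objects $V\otimes\B$. Its cyclic object is that
of the semisimple algebra $\End(\bigoplus V\otimes\B)$, relative to the
separable subalgebra spanned by the projections onto the summands.
By~\cite[Theorem~1.2.13]{L} its Hochschild homology is $K_0\otimes\CC$,
concentrated in degree zero. Passing to the limit and using
Lemmas~\ref{nerve} and~\ref{det}, we see that $(C^G_\bullet(\B),b)$ is a
free resolution of the $R$-module $\K$. The augmentation extends to a
morphism from $C^G_\bullet(\B)$ to the constant cyclic object $\K$. It
sends $\Gamma(p\otimes\dots\otimes p)$ to $[p]$ for every idempotent $p$.

Choose a projective resolution $F_\bullet$ of $N(\CC)$ of length at most
$r$. Both maps in
$$
C^G_\bullet(\B)\otimes_RN(\CC)\longleftarrow
C^G_\bullet(\B)\otimes_RF_\bullet\longrightarrow\K\otimes_RF_\bullet
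$$
are isomorphisms on Hochschild homology, and hence on cyclic homology. On
the right the cyclic structure is constant. Therefore
$$
HC_n\big(C^G_\bullet(\B)\otimes_RN(\CC)\big)\cong
\bigoplus_{k\ge0}\Tor^R_{n-2k}(\K,N(\CC)),
$$
and $\SS$ is the natural projection. Together with Theorem~\ref{main} this
gives the first formula. The second follows by duality, because
$\Tor_j^R(\K,N(\CC))^*=\Ext^j_R(\K,N(\CC)^*)$.

For $a\in F_0$ the element $\Gamma(p^{\otimes(2n+1)})\otimes a$ is a cycle
in Connes' complex of the middle term, and it maps to $[p]\otimes a$ on
the right. By Subsection~\ref{s1.3} this identifies the component $j=0$
with the pairing. The scalar factor comes from comparing Connes' complex
of a constant cyclic object with its bicomplex. Finally, an element of
$\Hom_R(\K,R(\H))$ is a $0$-cocycle in the target of~(\ref{epair}). By
Theorem~\ref{main} its image under $\SS^n$ comes from $HC^{2n}_\H(\B)$ as
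soon as $n\ge2^{|W|+1}$. \ep

Let $G_0\subset G$ be a connected closed Poisson--Lie subgroup. It has a
quantization inside $G_q$ with the classical branching rules,
see~\cite{NT2}. Let $\B(G_0)\subset\A$ be the function algebra of the
quotient space. If $G_0$ has maximal rank, this is a quantum flag
manifold, and we denote by $W_0$ the Weyl group of $G_0$.

\begin{cor} \label{examples}
The following hold.
\enu{i} For a quantum flag manifold $\B=\B(G_0)$ and every $\H$ we have
$HP^1_\H(\B)=0$, and the pairing gives an isomorphism
$$
HP^0_\H(\B)\cong\Hom_R(\K,R(\H))\cong R(\H)^{|W/W_0|}.
$$
Moreover, $HP^g_0(\B)\cong\CC^{|W/W_0|}$ and $HP^g_1(\B)=0$ for all $g\in
T$.
\enu{ii} For every $G_0$ we have $HP_i(\B(G_0))\cong\bigoplus_{j\equiv
i\,({\rm mod}\,2)}H^j(G/G_0;\CC)$.
\enu{iii} For $g,h\in T$, the periodic cyclic homology of $\A$ twisted by
the automorphism $a\mapsto g(a_{(0)})a_{(1)}h(a_{(2)})$ is
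$\bigwedge^\bullet\CC^r$, graded by parity, if $h^{-1}\in Wg$. Otherwise
it is zero.
\end{cor}

\bp By~\cite[Theorem~3.6]{NT1} the equivariant modules over $\B(G_0)$ are
induced from the subgroup. So $\K$ is the complexified representation ring
of $G_0$, with $R$ acting by restriction. In case (i) it is free of rank
$|W/W_0|$ by the Pittie--Steinberg theorem~\cite{St}, and
Theorem~\ref{UCT} applies.

For (ii) note that $\K$ is finite over $R$, and that the unit is the only
point of its spectrum lying over the unit of $T/W$. The groups
$\Tor^R_j(\K,\CC_1)$ can be computed after completing at these points.
The exponential map identifies the completions with those of $H^*(BG_0)$
and $H^*(BG)$. So we get $\Tor_j^{H^*(BG)}(H^*(BG_0),\CC)$. By Cartan's
theorem~\cite{Ca} the sum of these groups is $H^*(G/G_0;\CC)$, and the
parity of the degree is that of $j$.

For (iii) recall that $\A^{cop}\cong\A$, so that the left and right
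translations make $\A$ a $(G\times G)_q$-algebra. By the structure theorem
for Hopf modules, its finitely generated equivariant modules form a
category equivalent to $\C$. Hence $\A$ is homogeneous, and $\K$ is free
of rank one over each factor of $R\otimes R$. Thus $\K$ is the function
ring of the graph of an automorphism of $T/W$. The graph contains every
point $(g,g^{-1})$, since for this twist the counit is a twisted trace
which pairs nontrivially with $[1]$. The Koszul complex of the graph now
computes the Tor-groups. \ep

For trivial $G_0$ and generic $q$, part (ii) goes back to~\cite{FT}. For
$G=SU(2)$, part (iii) agrees with Theorem~1.1 in Part~II of~\cite{HK}.

Theorems~\ref{main} and~\ref{UCT} depend only on the monoidal category
$\C$, so they hold for every compact quantum group monoidally equivalent
to $G_q$. Some hypothesis on the quantum group is needed. If a nontrivial
finite group acts on itself and $\H=\CC$, then $\dim HP^0(\B)$ is the
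order of the group, while $\K=\CC$ and $R$ is semisimple. It is also
necessary to pass to the periodic theory, since the Podle\'s spheres have
infinite dimensional spaces of traces~\cite{MNW,H}.

\subsection{Twisted traces and the quantum index}

For most twists there is a sharper statement, at the level of chains.

\begin{thm} \label{chain}
Suppose $g\in T$ satisfies $g^\alpha\ne q_\alpha^{-2k}$ for all $\alpha>0$
and $k\ge1$, as is the case for $g=1$ and $g=\rho$. Then for every $\B$
the cyclic object $C^G_\bullet(\B)\otimes_R\CC_g$ is isomorphic to the
weight zero part of the $g$-twisted cyclic object of $\B$.

If $\B$ is homogeneous, the weight zero part of the $n$-th twisted
Hochschild homology group is $\Tor^R_n(\K,\CC_g)$. In particular, it
vanishes for $n>r$, and the pairing identifies the $T$-invariant
$g$-twisted traces on $\B$ with $\Hom_R(\K,\CC_g)$.
\end{thm}

\bp The morphism $\epsilon\colon\P\otimes_R\CC_g\to N^0_g$ is given by
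evaluating $\chi$ at $g$. It is an isomorphism by Lemma~\ref{det}, since
$\Pi(g)\ne0$. For homogeneous $\B$ we have seen that $C^G_\bullet(\B)$ is
a free resolution of $\K$, which gives the remaining assertions. \ep

An equivariant even Fredholm module over $\B$, with symmetry $F$, assigns
to an invariant projection $p\in\End(V)\otimes\B$ the virtual
representation formed by the kernel and the cokernel of
$p_-Fp_+$~\cite[Section~3.2]{NT1}. Its quantum dimension is the quantum
index $\indq p$. In~\cite{NT1} this number is expressed by a twisted
cyclic $2n$-cocycle, provided the module is $(2n+1,\rho)$-summable. For
ergodic actions the hypothesis can be dropped, and one can take $n=0$.

\begin{cor}
Suppose $\B$ comes from an ergodic action of $G_q$. For every equivariant
even Fredholm module over $\B$ there is a unique $T$-invariant
$\rho$-twisted trace $\tau_F$ on $\B$ such that
$$
\indq p=\big(\Tr(\pi_V(\rho^{-1})\,\cdot\,)\otimes\tau_F\big)(p)
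$$
for all invariant projections $p\in\End(V)\otimes\B$. Moreover, for every
$\H$ acting through $G_q$, the $R(\H)$-valued index is the pairing with an
$\H$-equivariant cyclic cocycle of degree $2^{|W|+2}$.
\end{cor}

\bp Replacing $p$ by $\iota_{V'}\otimes p$ tensors the kernel and the
cokernel by $V'$. So the index is an $R$-linear map $\K\to R$. Compose it
with the quantum dimension $R\to\CC_\rho$ and apply Theorem~\ref{chain}.
For the last assertion compose it with the character map $R\to R(\H)$ and
apply Theorem~\ref{UCT}. \ep

\end{document}
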